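\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UMF}{\mathcal{UMF}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\D}{\mathcal{D}}

\title[Rigidity of the space of unmeasured foliations]{A short proof of the rigidity of the mapping class group action on the space of unmeasured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an oriented surface of finite type, other than a sphere with at most four punctures or a torus with at most two, and let $\UMF$ be its space of unmeasured foliations. A theorem of Papadopoulos says that every homeomorphism of $\UMF$ agrees with an extended mapping class on the dense set of systems of curves. We give a short proof. Its main step is to recognize the simple closed curves: a minimal lamination is a curve exactly when it is the only one disjoint from some finite family of minimal laminations. This follows from the classical fact that every neighborhood of a minimal lamination contains a simple closed geodesic. The same fact gives the density statement, and also Ohshika's extension of the theorem to the whole of $\UMF$.
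\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures. We assume throughout that $p\geq 5$ if $g=0$ and that $p\geq 3$ if $g=1$. Write $\MF$ for Thurston's space of nonzero compactly supported measured foliations on $S$. Forgetting the transverse measures gives a quotient $\UMF$ of $\MF$, which carries the quotient topology. The extended mapping class group $\Gamma^*(S)$, that is, the group of all homeomorphisms of $S$ up to isotopy, acts on $\UMF$ by homeomorphisms.

A \emph{system of curves} is a nonempty family of disjoint, pairwise non-isotopic essential simple closed curves, taken up to isotopy. Systems of curves form a subset $\D$ of $\UMF$. Our purpose is to give a simpler proof of the following theorem of Papadopoulos \cite{Pa}.

\begin{theorem}\label{th}
The set $\D$ is dense in $\UMF$ and is preserved by every homeomorphism of $\UMF$. Moreover:
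\begin{enumerate}
\item\label{i1} Every homeomorphism $h$ of $\UMF$ agrees on $\D$ with some $h^*\in\Gamma^*(S)$.
\item\label{i2} If $(g,p)\neq(2,0)$, then $\Gamma^*(S)$ acts faithfully on $\D$, and so it embeds in $\mathrm{Homeo}(\UMF)$.
\end{enumerate}
\end{theorem}

Like the earlier proofs, ours is a reduction to the curve complex $C(S)$, whose simplices are the systems of curves. It uses the theorem of Ivanov, Korkmaz and Luo \cite{Iv,Ko,Lu}: \emph{for $S$ as above, every simplicial automorphism of $C(S)$ is induced by an element of $\Gamma^*(S)$.} The work in the reduction is to show that a homeomorphism of $\UMF$ sends curves to curves.

In \cite{Pa} this is done by counting points that cannot be separated from one another. Alberge \cite{Al} noticed that the count does not distinguish a curve from a lamination filling a one-holed torus. He repaired the proof, starting from Ohshika's lemma that homeomorphisms of $\UMF$ preserve inclusion \cite[Lemma 1]{Oh}, by showing that they preserve the relation between a minimal lamination and the boundary curves of its supporting subsurface. Two variants appear in \cite[\S4]{Al}: a dimension count, and an argument of Ohshika with pairs of maximal laminations. All three rest on the theory of supporting subsurfaces, and treat separately the laminations that fill $S$.

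We use a different test (Proposition \ref{prop:curves}). Suppose that a minimal lamination $x$ is the only one disjoint from some finite family of laminations. The complement of that family is an open neighborhood of $x$ in $S$, so it contains a simple closed geodesic, and by uniqueness this geodesic is $x$. Conversely, a curve is singled out by finitely many curves filling its complement. No supporting subsurfaces, maximal laminations, or counts of components or dimensions are needed. The approximation by closed geodesics is also what proves that $\D$ is dense, so one lemma serves both purposes.

The test has two antecedents. Ohshika and Papadopoulos \cite[\S3]{OP} used the same approximation to recognize curves as the isolated points for one-sided Hausdorff convergence of laminations. A homeomorphism of $\UMF$ is not known beforehand to respect that convergence, and our observation is that disjointness from a finite family can replace it. Specifying a curve as the only curve disjoint from some others is a familiar device in the study of $C(S)$; see for example \cite{AL}.

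Section \ref{s2} recalls classical material, Section \ref{s3} establishes the test, and Section \ref{s4} deduces the theorem.

\section{Approximation by curves}\label{s2}

Fix a complete hyperbolic metric of finite area on $S$. From now on a \emph{curve} is a simple closed geodesic, and a \emph{lamination} is a nonempty compact union of disjoint simple complete geodesics. A lamination is \emph{minimal} if it contains no other lamination; each of its half-leaves is then dense in it.

Straightening the leaves identifies $\MF$, equivariantly and homeomorphically, with the space $\ML$ of nonzero measured laminations, and forgetting the measure becomes taking the support (see \cite{Le} and \cite[\S2]{Oh}). So we regard points of $\UMF$ as compact subsets of $S$. We use the following basic facts \cite{CEG,PH}.
\begin{enumerate}[(a)]
\item Each $x\in\UMF$ is a finite disjoint union of minimal laminations, its \emph{components}. These are again points of $\UMF$. We call the points with one component \emph{minimal points}.
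\item The topology of $\ML$ is that of weak convergence of transverse measures, and $\ML$ is compact modulo scaling. Measured laminations whose leaves do not cross can be added, and the sum is continuous.
\item If $X\subset S$ is closed, then $\{x\in\UMF: x\subset X\}$ is closed in $\UMF$.
\end{enumerate}
For (c), note that a measure whose support is not in $X$ gives positive mass to a short transversal that misses $X$, and so do all nearby measures.

The next lemma is classical (see \cite[\S4.2]{CEG}). We recall the usual proof.

\begin{lemma}\label{lem:close}
Every neighborhood in $S$ of a minimal lamination contains a curve.
\end{lemma}

\begin{proof}
Let $\ell$ be a leaf, which we may assume is not closed. Let $\tau$ be a geodesic arc of small length $\varepsilon$, orthogonal to $\ell$ at its midpoint. It cuts $\ell$ into segments with both ends on $\tau$. If some segment has its ends on opposite sides of $\tau$, close it up along $\tau$. Otherwise, two consecutive segments abut on opposite sides of $\tau$, and we join the ends of one to the ends of the other along $\tau$, respecting their order. In both cases we get a loop which is simple after a small perturbation.

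As $\varepsilon\to0$, the lengths of the segments stay bounded below. Their angles with $\tau$ tend to $\pi/2$, because nearby disjoint geodesics are almost parallel. So a homotopy of size tending to $0$ turns the loop into a smooth one whose maximal geodesic curvature $\kappa$ tends to $0$. When $\kappa<1$, such a loop is homotopic to a closed geodesic lying within distance $\operatorname{artanh}\kappa$ of it. This geodesic is simple, being homotopic to a simple loop.
\end{proof}

\begin{corollary}\label{cor:dense}
Each $x\in\UMF$ is a limit in $\UMF$ of a sequence $d_n\in\D$ which eventually lies in any given neighborhood of $x$ in $S$.
\end{corollary}

\begin{proof}
For each component $x_i$ of $x$, choose a curve $c_{i,n}$ in the $1/n$-neighborhood of $x_i$. By (b), along a subsequence and with suitable weights, $c_{i,n}$ converges to some $\mu_i\in\ML$. By (c), the support of $\mu_i$ lies in $x_i$, so it equals $x_i$. For large $n$ the curves $c_{i,n}$ are disjoint, and we let $d_n$ be their union. With these weights $d_n$ converges to $\sum_i\mu_i$, whose support is $x$.
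\end{proof}

\section{Disjointness in $\UMF$}\label{s3}

The following statement is \cite[Lemma 1]{Oh}. The idea of letting a weight tend to zero goes back to \cite{Pa}.

\begin{lemma}\label{lem:closure}
The closure of a point $x$ of $\UMF$ is $\{y\in\UMF: y\subset x\}$.
\end{lemma}

\begin{proof}
This set contains $x$ and is closed by (c). Conversely, let $y\subset x$, and let $\nu,\mu\in\ML$ have supports $y,x$. Then $\nu+t\mu$ has support $x$ for all $t>0$, and it tends to $\nu$ as $t\to0$.
\end{proof}

\begin{corollary}\label{cor:disjoint}
A homeomorphism $h$ of $\UMF$ permutes the minimal points, and it maps the set of components of each $x$ onto that of $h(x)$. Two minimal points are disjoint if and only if their images are.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:closure}, $h$ is an automorphism of $\UMF$ ordered by inclusion. The minimal points are the minimal elements of this order, and the components of $x$ are the minimal elements below $x$. Two minimal points are disjoint exactly when they are distinct and have a common upper bound.
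\end{proof}

\begin{proposition}\label{prop:curves}
A minimal point $x$ is a curve if and only if there are finitely many minimal points $y_1,\dots,y_n$ such that $x$ is the only minimal point disjoint from $K=y_1\cup\dots\cup y_n$.
\end{proposition}

\begin{proof}
Suppose that such points exist. By Lemma \ref{lem:close}, the neighborhood $S\setminus K$ of $x$ contains a curve. By uniqueness, this curve is $x$.

Conversely, let $x$ be a curve and cut $S$ along it. By our assumption on $S$, at least one piece is not a pair of pants (punctures count as holes). In each such piece $W$, choose finitely many interior curves that fill $W$. For instance, take a pants decomposition of $W$ and add, for each of its interior curves, a curve of $W$ crossing it. The chosen curves meet every interior curve and every essential arc of $W$. Let $K$ be the union of all the chosen curves.

A curve other than $x$ either lies in the interior of a piece, which is then not a pair of pants, or crosses $x$, and then contains an essential arc of every piece. Thus $x$ is the only curve disjoint from $K$. If $y$ is a minimal point disjoint from $K$, then by Lemma \ref{lem:close} every neighborhood of $y$ in $S\setminus K$ contains $x$. Hence $x\subset y$, and so $y=x$.
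\end{proof}

\section{Proof of Theorem \ref{th}}\label{s4}

The set $\D$ is dense by Corollary \ref{cor:dense}.

Let $h$ be a homeomorphism of $\UMF$. By Corollary \ref{cor:disjoint} and Proposition \ref{prop:curves}, $h$ permutes the curves and preserves disjointness in both directions. So it defines an automorphism of $C(S)$, which is induced by some $h^*\in\Gamma^*(S)$ by the theorem of Ivanov, Korkmaz and Luo. By Corollary \ref{cor:disjoint}, both $h$ and $h^*$ send a system of curves to the union of the images of its components. Therefore $h=h^*$ on $\D$, and $h(\D)=h^*(\D)=\D$. This proves the invariance of $\D$ and Statement (\ref{i1}).

Statement (\ref{i2}) is the well-known faithfulness of the action on curves, and we include a short argument of a standard kind. The hypothesis now says that $\chi(S)\leq-3$. Let $f\in\Gamma^*(S)$ fix every curve.

Take two crossing curves $a,b$, and let $T_a$ be the Dehn twist about $a$. If $f$ reversed orientation, we would have $T_a(b)=fT_af^{-1}(b)=T_a^{-1}(b)$. This contradicts the formula $i(T_a^2(b),b)=2\,i(a,b)^2$ for geometric intersection numbers \cite[Proposition 3.2]{FM}. So $f$ preserves orientation.

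A complete hyperbolic metric of finite area is determined up to isotopy by the marked lengths of its simple closed geodesics \cite{FLP,Ha}. Hence $f$ is represented by an isometry $\varphi$, which maps each curve to itself. A pants decomposition of $S$ has $-\chi(S)\geq3$ pieces. As $S$ is connected, some piece $P$ is adjacent to two other distinct pieces $P'$ and $P''$, along curves $c'$ and $c''$. The isometry $\varphi$ preserves the pairs $\{P,P'\}$ and $\{P,P''\}$, so it preserves $P$. It therefore fixes pointwise the unique shortest arc in $P$ from $c'$ to $c''$. Since it preserves orientation, $\varphi$ is the identity. \qed

\begin{remark}
Ohshika \cite{Oh} deduced from Theorem \ref{th} that $h=h^*$ on all of $\UMF$. His approximation argument now takes a few lines. The homeomorphism $k=(h^*)^{-1}h$ fixes $\D$ pointwise. Given $x\in\UMF$, take $d_n$ as in Corollary \ref{cor:dense}. Then $d_n=k(d_n)$ also converges to $k(x)$. By (c), $k(x)$ lies in every closed neighborhood of $x$ in $S$, so $k(x)\subset x$. The same reasoning, applied to $k^{-1}$ and the point $k(x)$, gives $x\subset k(x)$.
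\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} V. Alberge, \emph{On a stratification of the space of (projective) measured laminations}, arXiv:1910.14143 (2019).

\bibitem{AL} J. Aramayona and C. J. Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. 282 (2016), 257--283.

\bibitem{CEG} R. D. Canary, D. B. A. Epstein and P. Green, \emph{Notes on notes of Thurston}, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. 111, Cambridge Univ. Press, 1987, 3--92.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Ha} U. Hamenst\"adt, \emph{Length functions and parameterizations of Teichm\"uller space for surfaces with cusps}, Ann. Acad. Sci. Fenn. Math. 28 (2003), 75--88.

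\bibitem{Iv} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices 1997, no. 14, 651--666.

\bibitem{Ko} M. Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999), 85--111.

\bibitem{Le} G. Levitt, \emph{Foliations and laminations on hyperbolic surfaces}, Topology 22 (1983), 119--135.

\bibitem{Lu} F. Luo, \emph{Automorphisms of the complex of curves}, Topology 39 (2000), 283--298.

\bibitem{Oh} K. Ohshika, \emph{A note on the rigidity of unmeasured lamination spaces}, Proc. Amer. Math. Soc. 141 (2013), 4385--4389; arXiv:1112.6056.

\bibitem{OP} K. Ohshika and A. Papadopoulos, \emph{Bijections of geodesic lamination space preserving left Hausdorff convergence}, Monatsh. Math. 189 (2019); arXiv:1805.00764.

\bibitem{Pa} A. Papadopoulos, \emph{A rigidity theorem for the mapping class group action on the space of unmeasured foliations on a surface}, Proc. Amer. Math. Soc. 136 (2008), 4453--4460; arXiv:0705.1837.

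\bibitem{PH} R. C. Penner and J. L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies 125, Princeton Univ. Press, 1992.

\end{thebibliography}

\end{document}
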